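# The asymptotic growth of Grekos' function $S(h)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(h)$ be the least $s$ such that, for every asymptotic basis $A$ of order $h$, the set $A\setminus\{a\}$ has order at most $s$ for all but finitely many $a\in A$. Cassaigne and Plagne proved that $h+1\le S(h)\le 2h$. We prove that $2h-2\le S(h)\le 2h-1$ and that $S(3)=5$. This settles the open problems of finding the asymptotics of $S(h)$ and the value of $S(3)$. The upper bound also holds in every infinite abelian group, and in $\mathbb Z$ it is attained for every $h$.

## 1. Introduction

Let $T$ be $\mathbb N_0=\{0,1,2,\dots\}$ or an infinite abelian group. For $A\subseteq T$, let $sA$ be the set of sums of exactly $s$ elements of $A$, with repetition allowed and $0A=\{0\}$. The set $A$ is a *basis of order at most $h$* if $hA$ is cofinite in $T$. In that case $(h+1)A$ is cofinite too. Write $A_a=A\setminus\{a\}$.

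Erdős and Graham [EG] asked how much the order of a basis can grow when one element is removed. In $\mathbb N_0$, if the remaining set is still a basis, the worst case is of order $h^2$ (see [Pl]). Grekos observed that very few elements behave this badly, and introduced a function measuring the typical case (see [Gr]).

**Definition.** $S_T(h)$ is the least $s$ such that, whenever $hA$ is cofinite in $T$, the set $sA_a$ is cofinite in $T$ for all but finitely many $a\in A$. We put $S(h)=S_{\mathbb N_0}(h)$.

### Previous results

Cassaigne and Plagne [CP] proved in 2004 that
$$h+1\le S(h)\le 2h\quad(h\ge2),\qquad S(2)=3.$$
Lambert, Lê and Plagne [LLP] proved the same statements for every infinite abelian group. Bienvenu, Girard and Lê [BGL] extended the upper bound to a class of semigroups. To my knowledge, neither bound has been improved.

The paper [LLP] records two open problems: to find $S(3)$, and to decide whether $S(h)\sim\beta h$ for some constant $\beta$. The paper [BGL] notes that the asymptotic behaviour of $S_T(h)$ is not known for any $T$.

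Recent work on Erdős Problem 881 is related, but does not bound $S$. Guillabert and Camelo [GC] construct a basis of order $17$ in which each nonzero $a$ has an associated integer outside $18A_a$. Yan [Ya] constructs bases of every order $h\ge3$ whose order exceeds $h+1$ after suitable three-element sets are deleted.

### New results

**Theorem 1.** *Let $T$ be $\mathbb N_0$ or an infinite abelian group. Then $S_T(h)\le 2h-1$ for all $h\ge2$.*

**Theorem 2.** *For every $h\ge3$ there is a set $A$ with $hA=\mathbb N_0$ such that, for infinitely many $a\in A$, the set $(2h-3)A_a$ misses an infinite arithmetic progression. Consequently*
$$2h-2\le S(h)\le 2h-1,\qquad\text{and so}\qquad S(h)\sim 2h.$$

**Theorem 3.** $S(3)=5$.

**Theorem 4.** *$S_{\mathbb Z}(h)=2h-1$ for all $h\ge2$.*

For $h\ge4$ we do not decide which of the two values $S(h)$ takes.

### Method

Theorems 2 and 3 adapt the key idea of Larsen [La], which has its roots in work of Erdős and Nathanson [EN]. Larsen builds bases of order $2$ with a sparse sequence of bottleneck integers $N$. The reflected set $N-A$ is kept out of the basis except at prescribed points, so every representation of $N$ meets a prescribed set.

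We keep the reflected sumset $N-tA_a$ out of $hA_a$, and cover it instead by sums that use $a$. Then $N\notin(h+t)A_a$. For $t$ close to $h$ this requires a basis whose shorter sums and differences are very sparse. We obtain one from a digit version of a construction of Haight [Ha], as presented by Ruzsa [Ru].

Theorem 1 uses the same idea in reverse. Every bottleneck forces a reflected pattern to lie in $(h-1)A$. By iterating these reflections, we show that $(h-1)A$ contains a translate of every finite set, which is incompatible with the bottlenecks.

## 2. Proof of Theorem 1

Let $G=\mathbb Z$ if $T=\mathbb N_0$, and let $G=T$ otherwise. Put $k=h-1$, and let $hA$ be cofinite in $T$. Suppose, for a contradiction, that
$$B=\{b\in A:\ (2h-1)A_b\text{ is not cofinite in }T\}$$
is infinite. For a finite nonempty set $Y\subseteq G$, write $Y\prec sA$ if $z+Y\subseteq sA$ for infinitely many $z\in G$.

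**Lemma 5 (reflection).** *Let $b\in B$, and let $X\subseteq kA_b$ be finite and nonempty. Then $-X\prec kA$. If also $X+b\subseteq hA_b$, then $-X\prec(k-1)A$.*

*Proof.* There are infinitely many $N\in T\setminus(2h-1)A_b$, and all but finitely many of them satisfy $N-X\subseteq hA$. Take such an $N$, an element $x\in X$, and a representation of $N-x$ by $h$ elements of $A$.

This representation uses $b$, since otherwise $N\in(k+h)A_b$. Hence $N-b-X\subseteq kA$.

If it uses $b$ exactly once, then $N\in x+b+kA_b$. This is impossible when $x+b\in hA_b$. So the extra hypothesis gives $N-2b-X\subseteq(k-1)A$. ∎

Since $B$ is infinite, every finite subset of $kA$ lies in $kA_b$ for some $b\in B$. Therefore
$$Y\prec kA\ \Longrightarrow\ -Y\prec kA.\tag{1}$$

For a finite set $V$, let $\sigma(V)$ be the sum of its elements, and put
$$\Sigma(C)=\{\sigma(U):U\subseteq C,\ |U|=k\}.$$
Call a finite nonempty set $Y\subseteq G$ *admissible* if for every $m\ge k$ there is an $m$-element set $C\subseteq B$ with $Y-\Sigma(C)\prec kA$. The set $\{0\}$ is admissible, by Lemma 5 with $X=\Sigma(C)$ and $b\in B\setminus C$.

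**Lemma 6.** *If $Y$ is admissible and $P\subseteq A$ is finite and nonempty, then $Y+P$ is admissible.*

*Proof.* Fix $m\ge k$. Take a sufficiently large finite set $C_0\subseteq B$ with $Y-\Sigma(C_0)\prec kA$. By (1), there is $z\notin Y$ with
$$z-Y+\Sigma(C_0)\subseteq kA.$$
For $y\in Y$ and $V\subseteq C_0$ with $|V|\le k$, call $(y,V)$ *effective* if
$$z-y+\sigma(V)\in|V|A.$$
All pairs with $|V|=k$ are effective. No pair with $V=\emptyset$ is effective, because $z\ne y$.

By Ramsey's theorem there is $C_1\subseteq C_0$, with $|C_1|>m+k|Y|\binom mk$, such that for $V\subseteq C_1$ effectiveness depends only on $y$ and $|V|$. Let $\ell(y)\in\{1,\dots,k\}$ be the least effective size for $y$.

Choose an $m$-element set $C\subseteq C_1$, and put $X=z-Y+\Sigma(C)$. Fix a representation in $kA$ of each element of $X$. Choose $b\in C_1\setminus C$ occurring in none of these representations. Then $X\subseteq kA_b$.

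We claim that $X+b\subseteq hA_b$. Let $x=z-y+\sigma(U)$, where $U\subseteq C$ and $|U|=k$. Put $\ell=\ell(y)$, and choose $V\subseteq U$ with $|V|=\ell-1$. The pair $(y,V\cup\{b\})$ is effective, so $z-y+\sigma(V)+b$ is a sum of $\ell$ elements of $A$. None of them equals $b$, for otherwise $(y,V)$ would be effective. Adding the $k-\ell+1$ elements of $U\setminus V$ gives $x+b\in hA_b$, as claimed.

Lemma 5 now gives $Y-\Sigma(C)\prec(k-1)A$. Hence $Y+P-\Sigma(C)\prec kA$. ∎

By Lemma 6, the set $hP$ is admissible for every finite nonempty $P\subseteq A$. In particular, a translate of $hP$ lies in $kA$. Every finite subset of $G$ has a translate in $hA$, and hence in some $hP$. We conclude that *$kA$ contains a translate of every finite subset of $G$.*

We finish with an exchange argument of the kind used to prove the bound $2h$ in [CP, LLP]. Let $m=hk+1$, and take distinct $r,b_1,\dots,b_m\in B$. Choose $z$ so that
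$$z+\sum_{i=1}^m n_i(b_i-r)\in kA\qquad\text{for all }(n_1,\dots,n_m)\in\{0,\dots,k\}^m.$$
Fix a representation for each of these $h^m$ grid points. Some $b=b_i$ occurs in at most $kh^m/m<h^{m-1}$ of the representations. The grid is a disjoint union of $h^{m-1}$ lines in direction $i$, so one such line avoids $b$. Thus there is $x$ with
$$x+j(b-r)\in kA_b\qquad(0\le j\le k).$$

For all but finitely many $N\in T$, the element $N-x$ lies in $hA$ and differs from $hb$. Write $N-x=jb+w$, with $0\le j\le k$ and $w\in(h-j)A_b$. Then
$$N=\bigl(x+j(b-r)\bigr)+jr+w\in(2h-1)A_b.$$
This contradicts $b\in B$, and proves Theorem 1. ∎

## 3. Splitting digits

Fix $h\ge3$. We work in base $q$, where $q$ is a multiple of $100$ that is sufficiently large in terms of $h$. Implied constants depend only on $h$. Digit positions are numbered $0,1,2,\dots$, and $\|\cdot\|$ denotes distance to the nearest integer.

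For a set $I$ of positions, we write *$u\approx v$ on $I$* if
$$\|(u-v)/q^{i+1}\|=O(1/q)\qquad\text{for all }i\in I.$$
Each argument below combines boundedly many such estimates, so a single $q$ works throughout. We use three elementary facts:

- If $g\ge0$ has digit $d$ at position $i$, then $g/q^{i+1}\equiv d/q+O(1/q)\pmod 1$.
- If $u\equiv v\pmod{q^s}$, then $u\approx v$ on the positions below $s$.
- We have $\|q^j/q^{i+1}\|\le1/q$ for all $i,j\ge0$.

**Weights.** Let $m\in\{h-1,h\}$. If the entries of $c\in\mathbb Z^m$ are neither all positive nor all negative, then $c\cdot\lambda=0$ for some probability vector $\lambda$. Fix a finite set $\Lambda_m$ of probability vectors containing such a $\lambda$ for every such $c$ with $\sum|c_j|\le2h$. Include the $m$ unit vectors in $\Lambda_m$.

**Layers.** We divide the positions into consecutive finite intervals called *layers*, each declared *ordinary* or *pure*. A *rule* for a layer beginning at position $s$ assigns a vector in $\Lambda_m$ to every pair
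$$(m,\gamma)\in\{h-1,h\}\times\mathbb Z/q^s\mathbb Z.$$
An ordinary layer has one position for each rule. A pure layer has one position for each rule whose values are all unit vectors. This determines the lengths of the layers recursively.

**Pieces.** Let $g\ge0$ and $m\in\{h-1,h\}$. Consider a position in a layer beginning at $s$, and let $\lambda$ be the vector that its rule assigns to $(m,g\bmod q^s)$. Split the digit $d$ of $g$ at this position as $d=d_1+\dots+d_m$, where
$$d_j=\lfloor(\lambda_1+\dots+\lambda_j)d\rfloor-\lfloor(\lambda_1+\dots+\lambda_{j-1})d\rfloor=\lambda_jd+O(1).$$
Let $x_j^m(g)$ be the nonnegative integer formed from the digits $d_j$. Then
$$g=x_1^m(g)+\dots+x_m^m(g),$$
with no carries. For every $s$, the residue of $x_j^m(g)$ modulo $q^s$ depends only on $g\bmod q^s$.

We call $x_j^m(g)$ a *piece*, or an *$m$-piece*. A piece always carries its data $(m,j,g)$.

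An *$s$-complete family* is a list $x_1^m(g_1),\dots,x_m^m(g_m)$ with $g_1\equiv\dots\equiv g_m\pmod{q^s}$. Its sum is congruent to $g_1$ modulo $q^s$.

**Marks.** A *block* is a union of $2h$ consecutive ordinary layers. In each construction the positions will be partitioned into *zones*, each of which is a block or a pure layer. For a zone $H$, put
$$e(H)=\frac q{100}\sum_{i\in H}q^i.$$
A *marked number* is a finite sum $v=\sum_H\kappa_He(H)$ with integer coefficients $\kappa_H=O(1)$. It satisfies
$$v/q^{i+1}\equiv\kappa_H/100+O(1/q)\pmod1\qquad(i\in H).\tag{2}$$

The next lemma says that only a complete family of pieces can imitate a mark.

**Lemma 7.** *Let $H$ be a zone beginning at $s$. Let $E$ and $F$ be lists of pieces with $|E|+|F|\le2h$, neither of which contains an $s$-complete family. If $H$ is a pure layer, assume that $F$ is empty. If $v$ is a marked number and*
$$\textstyle\sum E-\sum F\approx v\quad\text{on }H,$$
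*then the coefficient $\kappa_H$ of $v$ is divisible by $100$.*

*Proof.* By (2), it suffices to find a position in $H$ at which the signed sum of the digits of the pieces is $O(1)$.

Suppose that $H$ is a pure layer. Group the pieces by $(m,g\bmod q^s)$. Each group omits some index $j$. Choose a rule assigning to each group the unit vector of an omitted index. At the corresponding position, every piece has digit $0$.

Now suppose that $H$ is a block, with layer boundaries $s=u_0<u_1<\dots<u_{2h}$. Grouping the pieces by $(m,g\bmod q^{u_\nu})$ gives $2h+1$ successively finer partitions of at most $2h$ objects. So two consecutive partitions coincide, say those for $\nu$ and $\nu+1$.

Within each of their groups, the integers $g$ have the same digits throughout the layer $[u_\nu,u_{\nu+1})$. For a given group, let $c_j$ be the number of its pieces of index $j$ in $E$, minus the number in $F$. Since neither list contains an $s$-complete family, the $c_j$ are neither all positive nor all negative.

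Choose a rule of this layer that assigns to each group a vector $\lambda$ with $c\cdot\lambda=0$. At the corresponding position, a group with common digit $d$ contributes $d\,(c\cdot\lambda)+O(1)=O(1)$. ∎

## 4. Proof of Theorem 2

Take the zones, in order, to be $J_1,K_1,L_1,J_2,K_2,L_2,\dots$, where $J_n$ and $K_n$ are blocks and $L_n=[s_n,t_n)$ is a pure layer. Put
$$a_n=e(J_n),\qquad c_n=e(K_n).$$
Let $U_n$ be the set of $g\ge0$ such that
$$g+u\equiv a_n+c_n\pmod{q^{s_n}}\tag{3}$$
for some sum $u$ of $h-3$ terms, each of which is a piece or an $a_j$ with $j\ne n$.

Every $g\in U_n$ satisfies $g\ge a_n$. Otherwise $g\approx0$ on $K_n$, so $u\approx c_n$ on $K_n$. This contradicts Lemma 7, because $u$ has too few terms to contain a complete family, and every $a_j$ has coefficient $0$ on $K_n$.

Let $A$ consist of the following numbers:

- all the $a_n$;
- the $(h-1)$-pieces of $g-a_n$, for all $n$ and all $g\in U_n$;
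- the $h$-pieces of $g$, for all $g\ge0$ outside $\bigcup_nU_n$.

Clearly $hA=\mathbb N_0$. Fix $n$, and let
$$N\equiv a_n+c_n+e(L_n)\pmod{q^{t_n}}.$$
Suppose that $N$ is a sum of $2h-3$ elements of $A\setminus\{a_n\}$. Give each summand one description from the list above. By Lemma 7 on $L_n$, the summands contain an $s_n$-complete family.

*Case 1: the family consists of $h$-pieces.* Its sum is congruent modulo $q^{s_n}$ to some $g\notin U_n$. The sum $u$ of the other $h-3$ summands then satisfies (3). So $g\in U_n$, a contradiction.

*Case 2: the family consists of $(h-1)$-pieces.* Its sum is congruent modulo $q^{s_n}$ to $g-a_{n'}$, for some $n'$ and some $g\in U_{n'}$. Let $u$ witness that $g\in U_{n'}$, and let $v$ be the sum of the other $h-2$ summands. With $\mu=\min(n,n')$, we obtain
$$v-u\equiv a_n+c_n-c_{n'}\pmod{q^{s_\mu}}.$$
Neither $u$ nor $v$ has enough terms to contain a complete family. Move their terms $a_j$ to the right-hand side.

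If $n'\ne n$, the resulting marked number has coefficient $\pm1$ on $K_\mu$. If $n'=n$, it has coefficient $1$ on $J_n$, since $a_n$ is a term of neither $u$ nor $v$. Both possibilities contradict Lemma 7.

Thus $(2h-3)A_{a_n}$ misses a residue class modulo $q^{t_n}$, for every $n$. Hence $S(h)\ge2h-2$, and Theorem 1 supplies the upper bound. ∎

## 5. Proof of Theorem 3

Let $h=3$. By Theorem 1, it suffices to construct $A$ with $3A=\mathbb N_0$ such that $4A_a$ is not cofinite for infinitely many $a\in A$. The bottlenecks will now be single integers $N_n$. As in [La], each chosen element is served at infinitely many stages.

### 5.1. The marked elements

The first three zones are blocks $I_1,I_2,I_3$. Put $e_0=e(I_1)+e(I_2)+e(I_3)$ and $D_0=\emptyset$. Fix a function $f$ with $1\le f(n)\le n$ that takes every positive integer value infinitely often.

At stage $n\ge1$, append a block $J_n$, and set
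$$a_n=e_0+e(J_n),\qquad b_n=a_{f(n)},\qquad P_n=(D_{n-1}\cup\{a_n\})\setminus\{b_n\}.$$
Then append a block $K_n$, one block $H_{n,r}$ for each $r\in P_n$, and finally a pure layer $L_n=[s_n,t_n)$. Set
$$c_n=e(K_n)+e(L_n),\qquad w_n=3e_0+2c_n,\qquad N_n=b_n+w_n.$$
For $r\in P_n$, define the *stage-$n$ partners*
$$p_{n,r}=e_0+c_n+e(H_{n,r}),\qquad p'_{n,r}=2e_0+c_n-e(H_{n,r})-r.$$
They satisfy $r+p_{n,r}+p'_{n,r}=w_n$.

Let $D_n$ consist of $D_{n-1}$, $a_n$ and all stage-$n$ partners, and put $D=\bigcup_nD_n$. Every element of $D_n\setminus\{b_n\}$ lies in a triple from $D_n$ with sum $w_n$. Hence
$$Z_n:=N_n-(D_n\setminus\{b_n\})\subseteq b_n+2D_n.\tag{4}$$

The following properties are immediate by induction.

- Every element of $D$ has coefficient $1$ on $I_1,I_2,I_3$, and all its coefficients lie in $\{0,\pm1\}$.
- Its coefficients on $K_j$ and $L_j$ agree for every $j$. It is therefore determined by its coefficients on blocks. By (2), distinct elements of $D_n$ are incongruent modulo $q^{s_n}$.
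- Within $D_n$, the coefficient on $K_n$ and $L_n$ is $1$ for the stage-$n$ partners and $0$ for all other elements.
- The last nonzero coefficient of each element is positive. So $D\subseteq\mathbb N_0$, and every element of $D\setminus D_n$ exceeds $N_n$.

**Lemma 8.** *If $d_1+d_2=d_3+d_4$ with all $d_i\in D$, then $\{d_1,d_2\}=\{d_3,d_4\}$.*

*Proof.* Otherwise the two sides have no common element. Take $n$ least such that all four elements lie in $D_n$.

If no stage-$n$ partner occurs, then $a_n$ occurs on exactly one side, and the coefficients on $J_n$ differ.

If $p_{n,r}$ or $p'_{n,r}$ occurs, the coefficients on $H_{n,r}$ force its side to be $p_{n,r}+p'_{n,r}$. The coefficients on $K_n$ show that the other side also consists of stage-$n$ partners, so it is $p_{n,r'}+p'_{n,r'}$ for some $r'$. Then $w_n-r=w_n-r'$. So $r=r'$, a contradiction. ∎

### 5.2. The pieces

Given a set $\Omega$ of pieces, let $V_n$ be the set of $g\ge0$ for which some $r\in\Omega$ satisfies
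$$\|(g+r-w_n)/q^{i+1}\|\le4/q\qquad\text{for all }i<s_n.\tag{5}$$
We take $\Omega$ to be the smallest set containing all $3$-pieces and both $2$-pieces of every $g\in\bigcup_nV_n$. It is obtained by starting from the $3$-pieces and iterating.

**Lemma 9.** *There are no $r,r',r''\in\Omega$ satisfying any one of the following:*

*(a) $r\approx e_0$ on $I_1$;*

*(b) $r+r'\approx2e_0$ on $I_1\cup I_2$;*

*(c) $r+r'-r''\approx e_0$ on $I_1\cup I_2\cup I_3$.*

*Proof.* Lemma 7 excludes (a).

Suppose that $r,r'\in\Omega$ form an $s$-complete pair, where $s$ is the start of $I_2$ or $I_3$. Their sum is congruent modulo $q^s$ to an element of some $V_n$. So $r+r'\approx3e_0-r^*$ below $s$, for some $r^*\in\Omega$.

In case (b), Lemma 7 on $I_2$ shows that $r,r'$ form such a pair. Then $r^*\approx e_0$ on $I_1$, which is (a). In case (c), Lemma 7 on $I_3$ similarly gives $r^*+r''\approx2e_0$ on $I_1\cup I_2$, which is (b). ∎

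Write $x_j=x_j^3$. We now adjust some $3$-pieces slightly, so that complete triples cannot hit the individual points of $Z_n$.

Each $z\in Z_n$ has coefficient $1$ or $2$ on $K_n$ and on $L_n$. So $0<z<q^{t_n}$, and by (2) all digits of $z$ on $L_n$ lie in $[2,q-2]$.

Since $L_n$ is pure, each of its positions gives the whole digit to a single index $j\in\{1,2,3\}$. This index is the same for all $g\equiv z\pmod{q^{s_n}}$, and we say that it *owns* the position. Choose a position $i(z)\in L_n$ owned by $1$. Note that
$$q^{s_n}\le x_1(z)<q^{t_n}.\tag{6}$$

Say that $g\ge0$ is *attached* to $z\in Z_n$ if
$$g\ne z,\qquad g\equiv z\pmod{q^{s_n}},\qquad x_1(g)=x_1(z).$$
An integer is attached to at most one $z$. Indeed, (6) determines $n$, and the elements of $Z_n$ are incongruent modulo $q^{s_n}$.

If $g$ is attached to $z$, choose $j\in\{2,3\}$ with $x_j(g)\ne x_j(z)$, and put
$$y_1(g)=x_1(g)-q^{i(z)},\qquad y_j(g)=x_j(g)+q^{i(z)}.$$
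In all remaining cases put $y_j(g)=x_j(g)$. The numbers $y_1(g),y_2(g),y_3(g)$ are nonnegative and have sum $g$. Moreover, $y_j(g)\approx x_j(g)$ at all positions. So in applying Lemmas 7 and 9, we may treat $y_j(g)$ as the piece $x_j(g)$.

Let $A$ consist of the following numbers:

- the elements of $D$;
- the $2$-pieces in $\Omega$;
- $y_1(g),y_2(g),y_3(g)$, for all $g\ge0$ outside $\bigcup_n\bigl(Z_n\cup(b_n+V_n)\bigr)$.

By (4) and the definition of $\Omega$, we have $3A=\mathbb N_0$.

### 5.3. Every representation of $N_n$ by four elements uses $b_n$

Suppose that $N_n$ is a sum of four elements of $A\setminus\{b_n\}$. Give each summand one description from the list above. The summands from $D$ lie in $D_n\setminus\{b_n\}$, because the later elements of $D$ are too large.

**Case 1: the summands contain an $s_n$-complete pair.** Its sum is congruent modulo $q^{s_n}$ to an element of some $V_{n'}$. Let $r\in\Omega$ be the corresponding witness in (5), and let $r_1,r_2$ be the other two summands. With $\mu=\min(n,n')$,
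$$r_1+r_2-r\approx b_n+2c_n-2c_{n'}\qquad\text{below }s_\mu.$$
By Lemma 9(c), $r_1$ and $r_2$ are not both pieces. By Lemma 9(a), they do not both lie in $D$. Say that $r_1\in D_n$ and that $r_2$ is a piece.

Lemma 7 now shows that $r_1$ and $b_n+2c_n-2c_{n'}$ have equal coefficients on every block below $s_\mu$. If $n'\ne n$, then $r_1$ has coefficient $\pm2$ on $K_\mu$, which is impossible. If $n'=n$, then $r_1=b_n$, which is excluded.

**Case 2: the summands contain no $s_n$-complete family.** By Lemma 7 on $L_n$, exactly two summands are stage-$n$ partners. On $I_1\cup I_2\cup I_3$ we have $N_n\approx4e_0$. So Lemma 9(a) and (b) show that the other two summands $r_1,r_2$ also lie in $D$.

The coefficients of $N_n$ on all the blocks $H_{n,r}$ vanish. Hence the two partners are $p_{n,r}$ and $p'_{n,r}$ for a single $r$. It follows that $r_1+r_2=b_n+r$. Lemma 8 gives $b_n\in\{r_1,r_2\}$, a contradiction.

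**Case 3: the summands contain an $s_n$-complete triple** $y_1(g_1),y_2(g_2),y_3(g_3)$.

Suppose first that the fourth summand is a piece, and let $r\in\Omega$ be its unadjusted value. Each of the at most four adjustments is a power of $q$, up to sign. Therefore
$$\|(g_1+r-N_n)/q^{i+1}\|\le4/q\qquad(i<s_n).$$
If $g_1<b_n$, then $r\approx N_n$ on $K_n$, contrary to Lemma 7. So $g_1\ge b_n$, and $g_1-b_n\in V_n$. This contradicts the definition of $A$.

Thus the fourth summand lies in $D_n\setminus\{b_n\}$, and
$$y_1(g_1)+y_2(g_2)+y_3(g_3)=z\qquad\text{for some }z\in Z_n.$$

We next determine which adjustments can occur in this sum. Each $g_j$ satisfies $g_j\approx z$ on $K_n$, so its digits on $K_n$ are nonzero. Some rule in $K_n$ always gives the whole digit to index $1$. Hence $x_1(g_j)$ has a nonzero digit in $K_n$, and by (6), $g_j$ is not attached to a point of an earlier stage. A summand changed by an attachment at a stage $n'>n$ is at least $q^{s_{n'}}>N_n$, which is also impossible.

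So every change comes from stage $n$, and is a multiple of $q^{s_n}$. It follows that $g_j\equiv z\pmod{q^{s_n}}$ for each $j$, and that every change comes from $z$ itself. With $i=i(z)$, we can write
$$y_1(g_1)=x_1(g_1)-\varepsilon_1q^i,\qquad y_j(g_j)=x_j(g_j)+\varepsilon_jq^i\quad(j=2,3),$$
where $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}$. Then
$$x_1(g_1)+x_2(g_2)+x_3(g_3)=z+(\varepsilon_1-\varepsilon_2-\varepsilon_3)q^i.$$

The right-hand side has the same digits as $z$, except possibly at position $i$, which is owned by $1$. In particular, all three terms on the left are less than $q^{t_n}$. Below $s_n$, the digits of $x_j(g_j)$ are those of $x_j(z)$. On $L_n$, its nonzero digits lie at positions owned by $j$. So there are no carries, and comparing digits gives
$$x_2(g_2)=x_2(z),\qquad x_3(g_3)=x_3(z).$$
The adjustment rule now forces $\varepsilon_2=\varepsilon_3=0$, and therefore $y_1(g_1)=x_1(z)$.

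If $\varepsilon_1=1$, then $y_1(g_1)=x_1(z)-q^i$, a contradiction. If $\varepsilon_1=0$, then $x_1(g_1)=x_1(z)$. Since $g_1\notin Z_n$, this means that $g_1$ is attached to $z$. So $\varepsilon_1=1$, again a contradiction.

We have shown that $N_n\notin4A_{b_n}$ for every $n$. Each $a_j$ equals $b_n$ for infinitely many $n$, and $N_n\to\infty$. So none of the sets $4A_{a_j}$ is cofinite. Hence $S(3)\ge5$, and Theorem 1 gives equality. ∎

## 6. Proof of Theorem 4

In $\mathbb Z$ a basis can be its own reflection, and a greedy construction in the style of Nathanson [Na] suffices. We construct integers $z_1,z_2,\dots$ such that
$$\sum_i n_iz_i\ne0\quad\text{whenever the }n_i\text{ are integers with }0<\sum_i|n_i|\le2h.\tag{7}$$

Start with the empty list. Given a finite list satisfying (7), let $g$ be an integer of least absolute value that is not a signed sum of at most $h$ terms of the list, with repetition allowed. In particular $g\ne0$. For a sufficiently large integer $R$, append the $h$ numbers
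$$R,\quad R^2,\quad\dots,\quad R^{h-1},\quad g-(R+R^2+\dots+R^{h-1}).$$

Because $R$ is large, any relation violating (7) must give all the new terms the same coefficient $\nu$. Then $|\nu|\le2$, and each possibility fails:

- If $\nu=0$, the old list violates (7).
- If $|\nu|=1$, then $g$ is a signed sum of at most $h$ old terms.
- If $|\nu|=2$, no old terms occur, so $2g=0$.

Thus (7) is preserved.

Let $A=\{0\}\cup\{\pm z_i:i\ge1\}$. By construction $hA=\mathbb Z$. For $j\ne i$ we have
$$z_i+z_j\notin(2h-2)A_{z_i}.$$
Indeed, such a representation would give a relation of length at most $2h$ in which $z_i$ has a positive coefficient, contrary to (7).

So $(2h-2)A_{z_i}$ is not cofinite for any $i$. Hence $S_{\mathbb Z}(h)\ge2h-1$, and Theorem 1 gives equality. ∎

## References

[BGL] P.-Y. Bienvenu, B. Girard and T. H. Lê, *On additive bases in infinite abelian semigroups*, arXiv:2002.03919.

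[CP] J. Cassaigne and A. Plagne, *Grekos' S function has a linear growth*, Proc. Amer. Math. Soc. 132 (2004), 2833–2840.

[EG] P. Erdős and R. L. Graham, *On bases with an exact order*, Acta Arith. 37 (1980), 201–207.

[EN] P. Erdős and M. B. Nathanson, *Oscillations of bases for the natural numbers*, Proc. Amer. Math. Soc. 53 (1975), 253–258.

[GC] M. Guillabert and C. Camelo, *Erdős Problem #881 has a negative answer at order 17*, arXiv:2612.07791.

[Gr] G. Grekos, *Extremal problems about asymptotic bases: a survey*, Integers 7(2) (2007), A16.

[Ha] J. A. Haight, *Difference covers which have small k-sums for any k*, Mathematika 20 (1973), 109–118.

[La] D. Larsen, *Three questions of Erdős–Nathanson on asymptotic bases of order 2*, arXiv:2603.03472.

[LLP] V. Lambert, T. H. Lê and A. Plagne, *Additive bases in groups*, arXiv:1508.02662.

[Na] M. B. Nathanson, *Every function is the representation function of an additive basis for the integers*, arXiv:math/0302091.

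[Pl] A. Plagne, *À propos de la fonction X d'Erdős et Graham*, Ann. Inst. Fourier 54 (2004), 1717–1767.

[Ru] I. Z. Ruzsa, *More differences than multiple sums*, arXiv:1601.04146.

[Ya] X.-H. Yan, *Infinite deletions from asymptotic bases*, arXiv:2612.11282.
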